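\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.25cm,right=2.25cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bj}{\mathbf j}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
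\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\allowdisplaybreaks

\begin{document}

\title[Failure of stabilization for the degenerate Cahn--Hilliard equation]
{Failure of asymptotic stabilization\\ for the Cahn--Hilliard equation\\
with degenerate mobility\\ and Flory--Huggins potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B40, 35D30, 35K35, 35K65}
\keywords{Cahn--Hilliard equation, degenerate mobility, logarithmic potential,
$\omega$-limit set, non-convergence to equilibrium.}

\begin{abstract}
Weak solutions to the Cahn--Hilliard equation with Flory--Huggins potential and non-degenerate mobility are known to converge to a single equilibrium. We prove that this fails for the degenerate mobility $(1-\vphi^2)^n$, $n\ge4$, in dimensions two and three. In a ball, whenever the homogeneous state does not minimize the energy, there are $C^\infty$ initial data which touch a pure phase at only one point and for which no weak solution converges. The $\omega$-limit set of each such solution contains uncountably many strictly separated equilibria, at least one for every axis through the center. This behavior is generic among smooth data of low energy having a contact of infinite order with the pure phase at the center. Non-convergence also occurs in every smooth bounded domain if the interface is thin enough. The proof shows that an arbitrarily small inclusion of pure phase determines the orientation of the whole pattern.
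\end{abstract}

\maketitle

\section{Introduction}

Grasselli and Poiatti \cite{GP1,GP2} showed that convergence to equilibrium in phase-field models does not depend on the regularization of solutions. If the mobility is bounded away from zero and the singular potential is real analytic, an energy inequality already forces a global weak solution to approach one stationary state. The initial datum may be any function of finite energy other than the constants $\pm1$. The purpose of this paper is to prove that the lower bound on the mobility cannot be dropped.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain. We study the problem
\begin{align}
&\partial_t\vphi=\Div(m(\vphi)\nabla\mu),\qquad \mu=-\gamma\Delta\vphi+f'(\vphi)
&&\text{in }\Omega\times(0,\infty),\label{CH1}\\
&\partial_\bn\vphi=m(\vphi)\partial_\bn\mu=0&&\text{on }\partial\Omega\times(0,\infty),\label{CH2}\\
&\vphi(0)=\vphi_0&&\text{in }\Omega,\label{CH3}
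\end{align}
with the Flory--Huggins potential
\begin{equation}\label{FH}
f(s)=F(s)-\frac{\theta_0}2s^2,\qquad
F(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big).
\end{equation}
This is a gradient flow of the free energy
\[
E(v)=\int_\Omega\Big(\frac\gamma2|\nabla v|^2+f(v)\Big)\dx .
\]

For constant mobility, convergence to a single equilibrium was proved in \cite{RH} for analytic regular potentials and in \cite{AW} for \eqref{FH}. Non-degenerate mobilities were treated in \cite{CGGG} in dimension two and in \cite{GP1,GP2} in dimension three. All these works use a \L ojasiewicz--Simon inequality. For mobilities $m(s)=(1-s^2)^n$, Elliott and Garcke \cite{EG} constructed weak solutions, but the description of their long-time dynamics is still listed as an open problem in \cite{CGR}. There are reasons to expect convergence in this case too. The \L ojasiewicz--Simon inequality concerns only the energy, and convergence is known for the nonlocal equation with logarithmic potential and linearly degenerate mobility \cite{LP}.

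We show that convergence fails for every $n\ge4$. Let $\Omega$ be a ball centered at the origin, and suppose that phase separation is energetically favorable. Theorem \ref{ball} provides data $\vphi_0\in C^\infty(\Ob)$ with
\[
\vphi_0(0)=-1,\qquad |\vphi_0|<1\quad\text{in }\Ob\setminus\{0\},
\]
such that \emph{every} weak solution has the following property. For each unit vector $e$, its $\omega$-limit set contains a smooth equilibrium $U_e$, strictly separated from $\pm1$, with
\[
0\ne\nabla U_e(0)\in\R e .
\]
Thus the pattern returns to every axis at arbitrarily late times. The energy of $\vphi_0$ can be as close to the minimum as we wish. Theorem \ref{any} gives non-convergent solutions in an arbitrary domain when $\gamma$ is small. In both results the potential and the mobility are the explicit functions above; only the datum is constructed.

The mechanism is as follows. For $n\ge4$ the set $\{\vphi(t)=-1\}$ does not depend on time. If it contains a small ball $B_r(x)$, this ball acts as a hole carrying a Dirichlet condition. Along suitable times the solution approaches an equilibrium $U$ of the perforated domain. These times are chosen like the good times of \cite{GP1}, with the additional requirement of a local $H^2$ bound, which rules out further regions of pure phase. By rotational invariance, an equilibrium exerts no torque on the hole. We prove that, in the limit $r\to0$, this forces
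\[
\nabla U(x)\in\R x .
\]
So a hole of any size fixes the orientation of the pattern. Now fill the hole with a very small amount of the other component, and open a new one, closer to the origin and in another direction. The solution obeys the first hole for as long as we please, and later has to obey the second. Baire's theorem carries out infinitely many such steps. Neither uniqueness nor regularization of weak solutions is needed.

The closest examples we know concern second-order equations. Winkler \cite{W} obtained oscillating solutions of $u_t=g(u)(\Delta u+\lambda_1u)$ for strongly degenerate $g$, where $\lambda_1$ is the first Dirichlet eigenvalue. V\'azquez and Winkler \cite{VW} produced oscillations in very fast diffusion by prescribing the datum near a single point. We share with these works the idea of storing the future motion where the diffusion degenerates, but no comparison principle is available for \eqref{CH1}. The non-convergent solutions of \cite{PS} have a different origin, namely a specially built non-analytic nonlinearity.

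Our results have two limitations. They do not cover $n<4$, and in particular not the mobility $1-s^2$. Moreover, our data have finite energy, as in \cite{GP1,GP2}, but the entropy of \cite{EG} is finite only away from the set where $|\vphi_0|=1$. We therefore include an existence theorem for such data.

The paper is organized in this way. Section \ref{pre} fixes the setting and the notion of solution. The results are stated in Section \ref{main} and proved in Section \ref{proofs}. Section \ref{concl} contains some closing comments, and three elementary lemmas are collected in the Appendix.

\section{Preliminaries}\label{pre}

\subsection{Notation and functional setting}
\begin{enumerate}[label=\textnormal{(N\arabic*)},leftmargin=*]
\item \textbf{Function spaces.} We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\overline v$ for the mean of $v$ over $\Omega$. Boldface denotes spaces of vector fields. Distances between functions are taken in $L^2(\Omega)$.

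\item \textbf{Admissible states.} For $k\in(-1,1)$ and a closed set $Z\subset\Ob$, let
\begin{align*}
\cH_k&=\{v\in H^1(\Omega):\ |v|\le1,\ \overline v=k\},\\
\cK(Z)&=\{v\in H^1(\Omega):\ |v|\le1,\ v=-1\text{ a.e. on }Z\}.
\end{align*}
On these sets $E$ is continuous for the $H^1$ norm and lower semicontinuous for the $L^2$ norm. The \emph{pure set} of $v\in C(\Ob)$ is $Z(v)=\{x\in\Ob:|v(x)|=1\}$. By convention, $\dist(x,\emptyset)=1$.

\item \textbf{Localization.} We denote by $\mathcal C(Z)$ the set of $\zeta\in C^\infty(\Ob)$ such that $0\le\zeta\le1$, $\partial_\bn\zeta=0$ and $\supp\zeta\cap Z=\emptyset$. For every compact subset of $\Ob\setminus Z$, some $\zeta\in\mathcal C(Z)$ equals $1$ on it. We set
\[
\mathcal W(Z)=\{v\in H^1(\Omega):\ \zeta v\in H^2(\Omega)\text{ and }\partial_\bn(\zeta v)=0\text{ for all }\zeta\in\mathcal C(Z)\}.
\]
\end{enumerate}

\subsection{Main assumptions}
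The first three assumptions are in force throughout.
\begin{enumerate}[label=\textnormal{(A\arabic*)},leftmargin=*]
\item\label{A1} $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded connected open set of class $C^\infty$.
\item\label{A2} $\gamma>0$, and $f$ is given by \eqref{FH} with $0<\theta<\theta_0$.
\item\label{A3} $m(s)=(1-s^2)^n$ for a real number $n\ge4$.
\item\label{A4} One of the following holds:
\begin{itemize}
\item $\Omega$ is a ball centered at $0$, $D=\Omega$ and $Z_0=\emptyset$;
\item $D=\{R_1<|x|<R_2\}$ with $0<R_1<R_2$, $\overline D\subset\Omega$ and $Z_0=\Ob\setminus D$.
\end{itemize}
Moreover, the mean $k$ satisfies $0<(1+k)|\Omega|<2|D|$.
\end{enumerate}
The product $mf''$ extends continuously to $[-1,1]$. The entropy density $\Phi$ is defined on $(-1,1)$ by $\Phi''=1/m$ and $\Phi(0)=\Phi'(0)=0$.

\subsection{Existence of a global weak solution}
We use the formulation of \cite{EG}, with the $H^2$ regularity required only away from the pure set of the datum. The energy inequality has the same form as in \cite{ADG,CGR}.

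\begin{definition}\label{def}
Let $\vphi_0\in H^1(\Omega)\cap C(\Ob)$ with $|\vphi_0|\le1$, and let $Z=Z(\vphi_0)$. A function $\vphi\in C([0,\infty);L^2(\Omega))\cap L^\infty(0,\infty;H^1(\Omega))$ with $|\vphi|\le1$ and $\vphi(0)=\vphi_0$ is a weak solution to \eqref{CH1}--\eqref{CH3} if there is $\bj\in L^2(0,\infty;\mathbf L^2(\Omega))$ such that, with $\bJ=\sqrt{m(\vphi)}\,\bj$, the following hold.
\begin{enumerate}[label=\textnormal{(W\arabic*)},leftmargin=*]
\item\label{W1} $\partial_t\vphi\in L^2(0,\infty;H^1(\Omega)')$ and $\langle\partial_t\vphi,v\rangle=(\bJ,\nabla v)$ for all $v\in H^1(\Omega)$ and a.e. $t>0$.
\item\label{W2} $\zeta\vphi\in L^2(0,T;H^2(\Omega))$ for all $\zeta\in\mathcal C(Z)$ and $T>0$. For a.e. $t>0$ we have $\vphi(t)\in\mathcal W(Z)$ and
\begin{equation}\label{flux}
(\bJ,\bet)=-\gamma\big(\Delta\vphi,\Div(m(\vphi)\bet)\big)-\big((mf'')(\vphi)\nabla\vphi,\bet\big)
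\end{equation}
for all $\bet\in\mathbf H^1(\Omega)$ which vanish near $Z$ and satisfy $\bet\cdot\bn=0$ on $\partial\Omega$.
\item\label{W3} $E(\vphi(t))+\int_0^t\|\bj\|^2\,\mathrm d\tau\le E(\vphi_0)$ for all $t\ge0$.
\end{enumerate}
\end{definition}

Identity \eqref{flux} is the weak form of $\bJ=-m(\vphi)\nabla\mu$. The next theorem is proved in Section \ref{p:exist}.

\begin{theorem}\label{exist}
Let $\vphi_0$ be as in Definition \ref{def}.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item There is a weak solution with datum $\vphi_0$.
\item Every weak solution satisfies, for all $\zeta\in\mathcal C(Z(\vphi_0))$ and $T>0$,
\begin{equation}\label{entropy}
\int_0^T\|\zeta^2\vphi\|_{H^2(\Omega)}^2\dt\le C\Big(T+\int_\Omega\zeta^4\Phi(\vphi_0)\dx\Big).
\end{equation}
Here $C$ depends only on $\zeta$, on an upper bound for $E(\vphi_0)$, and on the data in \ref{A1}--\ref{A3}.
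\item Let $\vphi^i$ be weak solutions whose data converge to $\vphi_0$ in $H^1(\Omega)\cap C(\Ob)$. Then a subsequence converges in $C([0,T];L^2(\Omega))$, for all $T>0$, to a weak solution with datum $\vphi_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The results below hold for all weak solutions. By \textnormal{(iii)}, these include every limit of solutions with strictly mixed data converging to $\vphi_0$. Hence convergence cannot be restored by selecting a smaller class of solutions.
\end{remark}

\section{Main results}\label{main}

\subsection{Pure inclusions and the selection of equilibria}
The $\omega$-limit set of a weak solution is
\[
\omega(\vphi)=\{U:\ \vphi(t_i)\to U\text{ in }L^2(\Omega)\text{ for some }t_i\to\infty\}.
\]
It is nonempty and compact in $L^2(\Omega)$, and its elements satisfy
\begin{equation}\label{omega}
\overline U=\overline{\vphi_0},\qquad E(U)\le E(\vphi_0).
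\end{equation}
If it has more than one element, then $\vphi(t)$ has no limit even in the sense of distributions.

The restriction $n\ge4$ is needed only for the following lemma (see Section \ref{p:frozen}). It is the analogue of a result of Beretta, Bertsch and Dal Passo \cite{BBD} on the one-dimensional thin-film equation.

\begin{lemma}\label{frozen}
For every weak solution and every $t\ge0$, the sets $\{\vphi(t)=-1\}$ and $\{\vphi_0=-1\}$ coincide up to a null set.
\end{lemma}

Assume \ref{A4} for the rest of this subsection. We call a set $Z$ \emph{regular} if $Z=Z_0$, or if $Z=Z_0\cup\overline B_r(x)$ for a closed ball $\overline B_r(x)\subset D$. Then $\Omega\setminus Z$ is a smooth connected open set.

\begin{definition}
Let $Z$ be regular. The set $\cS(Z)$ of equilibria pinned on $Z$ consists of all $U\in\cH_k\cap\cK(Z)\cap\mathcal W(Z)$ such that, for some $\mu\in\R$,
\begin{equation}\label{stat}
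|U|<1\quad\text{and}\quad-\gamma\Delta U+f'(U)=\mu\qquad\text{a.e. in }\Omega\setminus Z.
\end{equation}
\end{definition}

In particular, $\cS(\emptyset)$ is the usual set of stationary states with mean $k$. The basic properties of these sets are proved in Section \ref{p:equil}.

\begin{lemma}\label{equil}
The following statements hold.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item Every $U\in\cS(Z)$ is smooth in $\Omega\setminus Z$ and belongs to $W^{2,p}(\Omega\setminus Z)$ for all $p<\infty$. Moreover, for some $c>0$,
\begin{equation}\label{sep}
-1+c\dist(\cdot,Z)\le U\le1-c\quad\text{in }\Omega.
\end{equation}
\item $\cS(Z_0)$ is compact in $L^2(\Omega)\cap C^1_{\rm loc}(D)$.
\item Let $x\in D$, $r_j\to0$ and $U_j\in\cS(Z_0\cup\overline B_{r_j}(x))$. Then a subsequence converges in $L^2(\Omega)$ and in $C^1_{\rm loc}(D\setminus\{x\})$ to some $U\in\cS(Z_0)$.
\end{enumerate}
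\end{lemma}

With a degenerate mobility, a state without flux could have additional pure regions, and a different chemical potential on each mixed component. The next lemma says that some limit point has neither defect. Isolated pure points leave no trace in it (see Section \ref{p:good}).

\begin{lemma}\label{good}
Let $Z$ be regular and let $\Sigma\subset D$ be finite. Suppose that $\vphi_0\in\cH_k\cap\cK(Z)\cap C(\Ob)$ and $Z(\vphi_0)=Z\cup\Sigma$. Then every weak solution satisfies $\omega(\vphi)\cap\cS(Z)\ne\emptyset$.
\end{lemma}

In the limit of Lemma \ref{equil}(iii) the hole disappears from the equation, but it still restricts which equilibrium is reached. This is the key fact (see Section \ref{p:align}).

\begin{lemma}\label{align}
In Lemma \ref{equil}\textnormal{(iii)}, if $x\ne0$, then the limit satisfies $\nabla U(x)\in\R x$.
\end{lemma}

Given a nonempty finite set $\Sigma\subset D$, we introduce
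\begin{equation}\label{X}
\cX=\{\vphi_0\in C^\infty(\Ob)\cap\cH_k:\ 1+\vphi_0\text{ and all its derivatives vanish on }Z_0\cup\Sigma\}.
\end{equation}
This is a closed subset of the Fr\'echet space $C^\infty(\Ob)$, hence a complete metric space. A subset is \emph{residual} if it contains a countable intersection of dense open sets. In Section \ref{p:select} we prove the following.

\begin{theorem}\label{select}
There is a residual set $\mathcal R\subset\cX$, which is dense in $\cH_k\cap\cK(Z_0)$ for the $H^1$ norm, with the following properties. If $\vphi_0\in\mathcal R$, then $Z(\vphi_0)=Z_0\cup\Sigma$, and every weak solution with datum $\vphi_0$ satisfies:
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item $\operatorname{ess\,inf}_D\vphi(t)=-1$ for all $t\ge0$;
\item for every $x_0\in\Sigma$ and every unit vector $e$ with $x_0\in\R e$, there is $U\in\omega(\vphi)\cap\cS(Z_0)$ such that $\nabla U(x_0)\in\R e$.
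\end{enumerate}
\end{theorem}

Note that $e$ is arbitrary when $x_0=0$.

\subsection{Non-convergence in a ball}
Let $\Omega$ be a ball centered at $0$, let $k\in(-1,1)$, and take $Z_0=\emptyset$ and $\Sigma=\{0\}$ in \eqref{X}. We set
\[
E_{\min}=\min_{\cH_k}E,\qquad E_*=\min\{E(U):\ U\in\cS(\emptyset),\ \nabla U(0)=0\}.
\]
The second minimum exists by Lemma \ref{equil}(ii), since the constant $k$ is a competitor. Our main result is proved in Section \ref{p:ball}.

\begin{theorem}\label{ball}
Suppose that the constant $k$ does not minimize $E$ on $\cH_k$. Then $E_*>E_{\min}$, and $\{\vphi_0\in\cX:E(\vphi_0)<E_*\}$ is a nonempty open subset of $\cX$. For all $\vphi_0$ in a residual subset of it, $|\vphi_0|<1$ in $\Ob\setminus\{0\}$, and every weak solution with datum $\vphi_0$ has the following property: for each unit vector $e$ there is
\[
U_e\in\omega(\vphi)\cap\cS(\emptyset)\quad\text{with}\quad0\ne\nabla U_e(0)\in\R e .
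\]
In particular, $\omega(\vphi)$ contains uncountably many equilibria, and $\vphi(t)$ does not converge as $t\to\infty$. These data are dense in $\{v\in\cH_k:E(v)<E_*\}$ for the $H^1$ norm.
\end{theorem}

\begin{remark}
The hypothesis holds whenever the homogeneous state is linearly unstable. This means $\theta_0-\theta/(1-k^2)>\gamma\lambda$, where $\lambda$ is the first positive Neumann eigenvalue of $-\Delta$.
\end{remark}

\begin{remark}
Each $U_e$ is strictly separated from the pure phases by \eqref{sep}. The solution itself is not separated at any time, by Theorem \ref{select}\textnormal{(a)}. So the separation at good times, on which \cite{GP1,GP2} rely, fails as well.
\end{remark}

\begin{remark}
The data $(1-\tau)\vphi_0+\tau k$, $0<\tau<1$, are strictly mixed and bounded in $C^\infty(\Ob)$. By Theorem \ref{exist}\textnormal{(iii)} and the lower semicontinuity of length, the lengths of their trajectories in $H^1(\Omega)'$ tend to infinity as $\tau\to0$. Thus, even for strictly mixed data, this length cannot be bounded in terms of the energy or of a Sobolev norm of the datum.
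\end{remark}

\subsection{Non-convergence in arbitrary domains}
The container need not be symmetric, because a frozen pure phase can confine the mixture to a symmetric region (see Section \ref{p:any}).

\begin{theorem}\label{any}
For every $\Omega$ as in \ref{A1} and all $0<\theta<\theta_0$ there is $\gamma_0>0$ with the following property. If $0<\gamma<\gamma_0$ and $n\ge4$, there exists $\vphi_0\in C^\infty(\Ob)$ with $|\vphi_0|\le1$ such that no weak solution with datum $\vphi_0$ converges as $t\to\infty$.
\end{theorem}

\section{Proofs of the main results}\label{proofs}

\subsection{Weak solutions}
Mollification in time and \ref{W1} give the usual chain rule: for $G\in C^2([-1,1])$, $\psi\in C^\infty(\Ob)$ and $T\ge0$,
\begin{equation}\label{chain}
\int_\Omega\psi\,G(\vphi(T))\dx-\int_\Omega\psi\,G(\vphi_0)\dx=\int_0^T\big(\bJ,\nabla(\psi\,G'(\vphi))\big)\dt .
\end{equation}

\subsubsection{Proof of Theorem \ref{exist}}\label{p:exist}
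We begin with (ii), which is a local version of the entropy estimate of \cite{BF,EG}. For $\lambda>0$ define $\Phi_\lambda$ by $\Phi_\lambda''=1/(m+\lambda)$ and $\Phi_\lambda(0)=\Phi_\lambda'(0)=0$. Set $g_\lambda=m\Phi_\lambda''$ and $b_\lambda=m\Phi'_\lambda$. We have $0\le\Phi_\lambda\le\Phi$ and $|\Phi_\lambda'|\le|\Phi'|\le C(1-s^2)^{1-n}$. Therefore, uniformly in $\lambda$,
\begin{equation}\label{gb}
\begin{gathered}
0\le g_\lambda\le1,\qquad g_\lambda f''\ge-\theta_0,\qquad|b_\lambda|+|b_\lambda'|+|b_\lambda f''|\le C,\\
|g_\lambda'|\le\frac{2n}{1-s^2}\,\frac{\lambda m}{(m+\lambda)^2}.
\end{gathered}
\end{equation}
Let $\psi=\zeta^4$. The field $\bet=\nabla(\psi\Phi_\lambda'(\vphi))$ is admissible in \eqref{flux}, and $m\bet=\psi g_\lambda\nabla\vphi+b_\lambda\nabla\psi$. Hence
\begin{align*}
(\bJ,\bet)={}&-\gamma\int_\Omega\Delta\vphi\Big(\psi g_\lambda\Delta\vphi+\psi g_\lambda'|\nabla\vphi|^2+(g_\lambda+b_\lambda')\nabla\psi\cdot\nabla\vphi+b_\lambda\Delta\psi\Big)\dx\\
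&-\int_\Omega\Big(\psi g_\lambda f''|\nabla\vphi|^2+b_\lambda f''\nabla\vphi\cdot\nabla\psi\Big)\dx .
\end{align*}
We insert this into \eqref{chain} with $G=\Phi_\lambda$. Since $|\nabla\psi|+|\Delta\psi|\le C\zeta^2$, and $\|\nabla\vphi\|\le C$ by \ref{W3}, we obtain
\begin{align*}
\gamma\int_0^T\!\!\int_\Omega\psi g_\lambda|\Delta\vphi|^2\dx\dt\le{}&\int_\Omega\psi\Phi(\vphi_0)\dx+C\int_0^T\big(1+\|\zeta^2\Delta\vphi\|\big)\dt\\
&+\gamma\int_0^T\!\!\int_\Omega\psi|g_\lambda'||\nabla\vphi|^2|\Delta\vphi|\dx\dt .
\end{align*}
By \ref{W2} and Lemma \ref{LV}, the function $\zeta^2|\nabla\vphi|^2/(1-\vphi^2)$ belongs to $L^2(\Omega\times(0,T))$. So the last term tends to $0$ as $\lambda\to0$, by \eqref{gb} and dominated convergence. On the left, $g_\lambda\to1$ on $(-1,1)$, and $\Delta\vphi=0$ a.e. where $|\vphi|=1$. Young's inequality now bounds $\int_0^T\|\zeta^2\Delta\vphi\|^2\dt$ by the right-hand side of \eqref{entropy}. Elliptic regularity for the Neumann problem gives $\|\zeta^2\vphi\|_{H^2(\Omega)}\le C(1+\|\zeta^2\Delta\vphi\|)$, and (ii) follows.

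We turn to (iii). By \ref{W1}, \ref{W3} and the Aubin--Lions lemma, along a subsequence we have $\vphi^i\to\vphi$ in $C([0,T];L^2(\Omega))$ for all $T$ and almost everywhere, and $\bj^i\rightharpoonup\bj$ in $L^2(0,\infty;\mathbf L^2(\Omega))$. Thus \ref{W1} and \ref{W3} pass to the limit.

Let $\zeta\in\mathcal C(Z(\vphi_0))$. For large $i$ the data satisfy $|\vphi^i(0)|\le1-c$ on $\supp\zeta$, with $c>0$ independent of $i$. By (ii), $\zeta^2\vphi^i$ is bounded in $L^2(0,T;H^2(\Omega))$. It therefore converges weakly in this space and, by interpolation, strongly in $L^2(0,T;W^{1,4}(\Omega))$. Given $\bet$ as in \ref{W2}, choose $\zeta=1$ near its support. Then
\[
\Div(m(\vphi^i)\bet)=m(\vphi^i)\Div\bet+m'(\vphi^i)\nabla\vphi^i\cdot\bet
\]
converges strongly in $L^2(\Omega\times(0,T))$. Hence \eqref{flux} passes to the limit in the sense of distributions in time. By separability, the exceptional null set of times can be chosen independently of $\bet$. This proves \ref{W2}.

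Finally we prove (i). By (iii), applied to the data $(1-1/i)\vphi_0$, we may assume that $Z(\vphi_0)=\emptyset$. Then $\Phi(\vphi_0)$ is integrable. In this case \cite[Theorem 1]{EG} provides, on any bounded time interval, $\vphi\in L^\infty(H^1)\cap L^2(H^2)\cap C(L^2)$ and $\bJ\in L^2(\mathbf L^2)$ with $|\vphi|\le1$, $\vphi(0)=\vphi_0$ and $\partial_\bn\vphi=0$, which satisfy the identity in \ref{W1}, and \eqref{flux} for bounded $\bet$. The boundedness of $\bet$ is removed by truncation.

The energy inequality comes with their construction. The solution is the limit of solutions $\vphi_\eps$ of problems with a positive mobility $m_\eps$ and with $F$ replaced by a convex function equal to $F$ on $[-1+\eps,1-\eps]$. These are obtained by a Galerkin scheme, so they exist for all times and satisfy the corresponding energy inequality with $\bj_\eps=-\sqrt{m_\eps(\vphi_\eps)}\nabla\mu_\eps$. Take a diagonal subsequence and let $\bj$ be the weak limit of $\bj_\eps$. Then $\bJ=\sqrt{m(\vphi)}\,\bj$, and \ref{W3} follows by lower semicontinuity.
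\qed

\subsubsection{Proof of Lemma \ref{frozen}}\label{p:frozen}
Fix a smooth nondecreasing function $\chi$ with
\begin{equation}\label{chi}
\chi=0\text{ on }(-\infty,1],\qquad\chi=1\text{ on }[2,\infty).
\end{equation}
For $0<\delta<1$ we use \eqref{chain} with $G(s)=1-\chi((1+s)/\delta)$. The derivatives of $G$ vanish unless $\delta<1+s<2\delta$. On this interval $|G'|+|G''|\le C\delta^{-2}$, while $\sqrt m\le C\delta^{n/2}\le C\delta^2$. So the right-hand side of \eqref{chain} is bounded in absolute value by
\[
C_\psi\int_0^T\!\!\int_{\{\delta<1+\vphi<2\delta\}}|\bj|\,(1+|\nabla\vphi|)\dx\dt ,
\]
which tends to $0$ with $\delta$. We conclude that $\int_{\{\vphi(T)=-1\}}\psi\dx=\int_{\{\vphi_0=-1\}}\psi\dx$ for all $\psi\in C^\infty(\Ob)$.
\qed

\subsection{Pinned equilibria}
It is convenient to express \eqref{stat} as a variational inequality.

\begin{lemma}\label{VIlem}
Let $Z$ be regular, $\Sigma\subset D$ finite, $U\in\cK(Z)$ and $\mu\in\R$. The following are equivalent:
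\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item $U\in\mathcal W(Z\cup\Sigma)$ and \eqref{stat} holds;
\item for all $V\in\cK(Z)$,
\begin{equation}\label{VI}
\gamma(\nabla U,\nabla(V-U))+\int_\Omega\big(F(V)-F(U)\big)\dx\ge(\theta_0U+\mu,V-U).
\end{equation}
\end{enumerate}
In this case $U\in\mathcal W(Z)$, and $U$ has the properties listed in Lemma \ref{equil}\textnormal{(i)}.
\end{lemma}

\begin{proof}
Assume (a). Multiply the equation by $\xi_j(V-U)$, with $\xi_j$ from Lemma \ref{cut}, and use $F'(U)(V-U)\le F(V)-F(U)$. Letting $j\to\infty$ gives (b).

Assume (b), and put $O=\Omega\setminus Z$ and $H=\theta_0+|\mu|$. Define $\kappa\in(0,1)$ by $F'(\kappa)=H+1$. The choice $V=\min(U,\kappa)$ gives $\int_\Omega(U-\kappa)^+\dx\le0$, so that
\begin{equation}\label{upper}
U\le\kappa .
\end{equation}
Next, let $\rho\in C^2(\overline O)$ be nonnegative, with $\rho=0$ on $\partial O\cap Z$ and $\partial_\bn\rho=0$ on $\partial O\setminus Z$. Extend it by $0$ to $Z$. For small $\eps>0$ set $w=(-1+\eps\rho-U)^+$ and $V=U+w$. Where $w>0$ we have $F(V)-F(U)\le F'(-1+\eps\rho)w$. Moreover,
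\[
(\nabla U,\nabla w)\le\eps(\nabla\rho,\nabla w)=-\eps\int_Ow\Delta\rho\dx.
\]
Hence \eqref{VI} yields
\[
\int_{\{w>0\}}\big(-\gamma\eps\Delta\rho+F'(-1+\eps\rho)+H\big)w\dx\ge0 .
\]
For small $\eps$ the expression in parentheses is negative. Thus
\begin{equation}\label{lower}
U\ge-1+\eps\rho,\quad\text{where $\eps>0$ depends only on bounds for $|\mu|$ and }\|\rho\|_{C^2(\overline O)}.
\end{equation}
Choosing $\rho$ positive on $\Ob\setminus Z$ and equal to $\dist(\cdot,Z)$ near $Z$, we get \eqref{sep}. Since the singularity of $F'$ is logarithmic, $F'(U)\in L^p(O)$ for all $p<\infty$.

We may now take $V=U\pm t\psi$, with $\psi\in C^\infty(\Ob)$ vanishing near $Z$, and let $t\to0$. So $U$ is a weak solution of \eqref{stat}, with $U=-1$ on $\partial O\cap Z$ and $\partial_\bn U=0$ on $\partial O\setminus Z$. These two sets are unions of components of $\partial O$. Elliptic regularity gives $U\in W^{2,p}(O)\cap C^\infty(O)$, and the remaining assertions follow.
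\end{proof}

\subsubsection{Proof of Lemma \ref{equil}}\label{p:equil}
Part (i) is contained in Lemma \ref{VIlem}. We prove (iii), and denote by $\mu_j$ the constant associated with $U_j$. By \ref{A4} there is $V_+\in\cK(Z_0)$ which equals $-1$ near $x$ and has mean larger than $k$. A convex combination $V_0$ of $V_+$ and $-1$ has mean $k$. For large $j$, the functions $V_0$, $V_+$ and $-1$ are admissible in the inequality \eqref{VI} for $U_j$.

With $V=V_0$ the constant $\mu_j$ drops out, and we obtain $\|\nabla U_j\|\le C$. The choices $V=V_+$ and $V=-1$ then bound $\mu_j$ from above and from below. Along a subsequence, $\mu_j\to\mu$ and $U_j\to U\in\cH_k\cap\cK(Z_0)$, weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. By lower semicontinuity, \eqref{VI} holds for $U$ and all $V\in\cK(Z_0)$ which equal $-1$ near $x$. Such functions are dense in $\cK(Z_0)$ by Lemma \ref{cut}. Hence $U\in\cS(Z_0)$.

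Finally, \eqref{upper} and \eqref{lower}, with $\rho\in C_c^\infty(D\setminus\{x\})$, show that $F'(U_j)$ is bounded on each compact subset of $D\setminus\{x\}$, uniformly for large $j$. Interior $W^{2,p}$ estimates give the convergence in $C^1_{\rm loc}(D\setminus\{x\})$. The proof of (ii) is the same, with $\rho\in C_c^\infty(D)$.
\qed

\subsubsection{Proof of Lemma \ref{good}}\label{p:good}
Choose $\zeta_l\in\mathcal C(Z\cup\Sigma)$, $l\ge1$, so that each compact subset of $\Ob\setminus(Z\cup\Sigma)$ is contained in some $\{\zeta_l=1\}$. By \eqref{entropy} there are $C_l>0$ such that $\int_0^T\|\zeta_l^2\vphi\|_{H^2(\Omega)}^2\dt\le C_lT$ for $T\ge1$. The function
\[
N(t)=\sum_{l\ge1}2^{-l}C_l^{-1}\|\zeta_l^2\vphi(t)\|_{H^2(\Omega)}^2
\]
satisfies $\int_T^{2T}N\dt\le2T$. So the set of good times $\{N\le4\}$ fills at least half of each interval $[T,2T]$. Since $\|\bj\|\in L^2(0,\infty)$, there are good times $t_i\to\infty$ at which \ref{W2} holds and $\|\bj(t_i)\|\to0$.

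Along a subsequence, $\vphi(t_i)\to U$ in $L^2(\Omega)$, and $\zeta_l^2\vphi(t_i)\rightharpoonup\zeta_l^2U$ in $H^2(\Omega)$ for every $l$. Thus $U\in\omega(\vphi)\cap\cH_k\cap\mathcal W(Z\cup\Sigma)$, and $U\in\cK(Z)$ by Lemma \ref{frozen}. In view of Lemma \ref{VIlem}, it remains to prove \eqref{stat}.

The open set $O=\Omega\setminus(Z\cup\Sigma)$ is connected, and $U$ is continuous in $O$ because $d\le3$. The open set $P=\{x\in O:|U(x)|<1\}$ is not empty. Otherwise $U\in H^1(\Omega)$ would take only the values $\pm1$, and so would be constant, contrary to $|k|<1$. By the compact embedding of $H^2$ into $W^{1,4}$ we can pass to the limit in \eqref{flux}:
\[
\gamma\big(\Delta U,\Div(m(U)\bet)\big)+\big((mf'')(U)\nabla U,\bet\big)=0
\]
for all $\bet\in\mathbf H^1(\Omega)$ with compact support in $O$. Taking $\bet=\widetilde\bet/m(U)$ with $\widetilde\bet\in C_c^\infty(P;\R^d)$, we find that $-\gamma\Delta U+f'(U)$ is locally constant in $P$.

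Let $P'$ be a component of $P$, and let $\mu$ be the value of the constant on it. We claim that $P'=O$. If not, there is $y\in O\cap\partial P'$, and $|U(y)|=1$. We treat the case $U(y)=-1$; the other is symmetric. Set $u=1+U$. Since $f'(s)\to-\infty$ as $s\to-1$, there is a ball $B\Subset O$ centered at $y$ such that
\[
u<1\text{ in }B,\qquad\gamma\Delta u=f'(U)-\mu\le0\text{ in }B\cap P'.
\]
In particular $u=0$ on $B\cap\partial P'$. Let $\beta_\delta(s)=\int_0^s\chi(\tau/\delta)\,\mathrm d\tau$, with $\chi$ as in \eqref{chi}. The function $\beta_\delta(u)$ vanishes near $B\cap\partial P'$. Therefore, in $B$,
\[
\Delta\big(\beta_\delta(u)\mathbf 1_{P'}\big)=\big(\beta_\delta'(u)\Delta u+\beta_\delta''(u)|\nabla u|^2\big)\mathbf 1_{P'}\le C\frac{|\nabla u|^2}{u}\mathbf 1_{\{\delta<u<2\delta\}} .
\]
By Lemma \ref{LV}, the right-hand side tends to $0$ in $L^2(B)$ as $\delta\to0$. Hence the continuous nonnegative function $u\mathbf 1_{P'}$ is superharmonic in $B$. It vanishes at the center, so it vanishes in $B$. This contradicts $y\in\partial P'$. Thus $P'=O$, and \eqref{stat} holds.
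\qed

\subsubsection{Proof of Lemma \ref{align}}\label{p:align}
We combine a torque identity with a reflection argument of the kind used in \cite{HKK} for the placement of an obstacle. Suppose that the assertion is false. Then there is a unit vector $a\perp x$ with $a\cdot\nabla U(x)>0$. Write $B_j=B_{r_j}(x)$. On $\partial B_j$ set $\nu(y)=(y-x)/r_j$ and $q_j=\partial_\nu U_j\ge0$, the derivative being taken from outside $B_j$.

\emph{Step 1: the torque vanishes.} Let $A$ be an antisymmetric matrix with $Ax=a$, and let $X(y)=Ay$. By Lemma \ref{equil}(i), the field
\[
\mathbf T=\gamma(X\cdot\nabla U_j)\nabla U_j-\Big(\frac\gamma2|\nabla U_j|^2+f(U_j)-\mu_jU_j\Big)X
\]
belongs to $W^{1,p}(D\setminus\overline B_j)$ for all $p<\infty$. Its divergence is zero, by \eqref{stat} and the antisymmetry of $A$. Its normal component vanishes on $\partial D$: there $X$ is tangential, and either $\partial_\bn U_j=0$ or $U_j$ is constant. On $\partial B_j$ we have $U_j=-1$, $\nabla U_j=q_j\nu$ and $X\cdot\nu=a\cdot\nu$. Since $a\cdot\nu$ has zero integral over $\partial B_j$, the divergence theorem gives
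\begin{equation}\label{torque}
\int_{\partial B_j}q_j^2\,a\cdot\nu\,\mathrm dS=0 .
\end{equation}

\emph{Step 2: reflection.} Let $s(y)=a\cdot(y-x)$ and $\sigma(y)=y-2s(y)a$. Fix $R>0$ so small that $\overline B_R(x)\subset D$, that $a\cdot\nabla U>0$ on $\overline B_R(x)$, and that the first Dirichlet eigenvalue of $B_R(x)$ exceeds $\theta_0/\gamma$. Set
\[
w_j=U_j-U_j\circ\sigma,\qquad w=U-U\circ\sigma,\qquad G_j=\{y:\ r_j<|y-x|<R,\ s(y)>0\}.
\]
On the half sphere $\partial B_R(x)\cap\{s\ge0\}$ we have $w\ge cs$ for some $c>0$. The difference $w_j-w$ vanishes where $s=0$ and tends to $0$ in $C^1(\partial B_R(x))$. Hence $w_j\ge cs/2$ on this half sphere for large $j$. Fix such a $j$. On the rest of $\partial G_j$ we have $w_j=0$.

Both $U_j$ and $U_j\circ\sigma$ solve \eqref{stat} in $G_j$ with the same constant. By \eqref{sep},
\[
-\gamma\Delta w_j+c_jw_j=0\ \text{ in }G_j,\qquad-\theta_0\le c_j(y)\le\frac{C_j}{|y-x|-r_j},
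\]
where $c_j$ is a difference quotient of $f'$. Testing with the negative part $w_j^-\in H_0^1(G_j)$ gives $\gamma\int_{G_j}|\nabla w_j^-|^2\le\theta_0\int_{G_j}|w_j^-|^2$. So $w_j^-=0$ by the choice of $R$, and the strong maximum principle yields $w_j>0$ in $G_j$.

At each $y\in\partial B_j$ with $s(y)>0$, we apply Lemma \ref{hopf} in a small ball contained in $G_j$ and tangent to $\partial B_j$ at $y$. It gives
\[
q_j(y)-q_j(\sigma(y))=\partial_\nu w_j(y)>0 .
\]
Since $a\cdot\nu$ is odd under $\sigma$, the integral in \eqref{torque} is strictly positive. This is a contradiction.
\qed

\subsection{Non-convergence}

\subsubsection{Proof of Theorem \ref{select}}\label{p:select}
Put $\Gamma=Z_0\cup\Sigma$. We represent a datum $\vphi_0$ by $u=1+\vphi_0$. To \emph{normalize} a nonnegative function means to multiply it by the constant which makes its mean equal to $1+k$.

\emph{Step 1: approximation of data.} Let $\cX_c$ be the set of data in $\cX$ such that $u<2$ in $\Ob$ and $u=0$ near $\Gamma$. By \ref{A4} it contains some element, represented by $u_*$. We claim that $\cX_c$ is dense in $\cX$. Replacing $u$ by $(1-\tau)u+\tau u_*$, we may assume that $\sup u<2$. Since $u$ vanishes to infinite order on $\Gamma$, we have $\chi(\dist(\cdot,\Gamma)/\eps)u\to u$ in $C^\infty(\Ob)$ as $\eps\to0$. Normalizing proves the claim. The same argument, with the cutoffs of Lemma \ref{cut} followed by a mollification, shows that $\cX_c$ is dense in $\cH_k\cap\cK(Z_0)$ for the $H^1$ norm. So every dense subset of $\cX$ has this property too.

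We also need the following observation:
\begin{equation}\label{prescribe}
\begin{gathered}
\text{if $\vphi_0\in\cX_c$ and $Z'$ is closed, with $\Gamma\subset Z'\subset\Ob\setminus\supp u$,}\\
\text{then $\vphi_0$ is a limit in $\cX$ of data which have pure set $Z'$ and equal $-1$ on it.}
\end{gathered}
\end{equation}
Indeed, there is a smooth $\psi\ge0$ which vanishes exactly on $Z'$, and to infinite order. It suffices to normalize $u+\eps\psi$ and let $\eps\to0$.

In particular, $\mathcal R_0=\{\vphi_0\in\cX:Z(\vphi_0)=\Gamma\}$ is dense. It is a countable intersection of open sets, as one sees by exhausting $\Ob\setminus\Gamma$ with compact sets. So it is residual.

\emph{Step 2: property} (a). For $l\ge1$, let $\mathcal F_l$ be the set of data in $\cX$ which admit a weak solution with $\vphi(t)\ge-1+1/l$ a.e. in $D$ for some $t\in[0,l]$. This set is closed by Theorem \ref{exist}(iii). It is disjoint from $\cX_c$ by Lemma \ref{frozen}. Hence its complement is open and dense, and (a) holds on a residual set.

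\emph{Step 3: property} (b) \emph{for one pair $(x_0,e)$.} By Lemma \ref{equil}(ii), the set
\[
\cA=\{U\in\cS(Z_0):\ \nabla U(x_0)\in\R e\}
\]
is compact. For $l\ge1$, let $\mathcal G_l$ be the set of data in $\cX$ such that every weak solution satisfies
\begin{equation}\label{visit}
\|\vphi(t)-U\|<1/l\quad\text{for some }t\ge l\text{ and some }U\in\cA .
\end{equation}
A limit of solutions violating \eqref{visit} also violates it. So $\mathcal G_l$ is open, by Theorem \ref{exist}(iii).

To prove that $\mathcal G_l$ is dense, let $\vphi_0\in\cX_c$. For small $s>0$, the point $x_s=x_0+se$ lies in $D$ and outside $\Sigma\cup\{0\}\cup\supp u$, and $\R x_s=\R e$. Let
\[
\cA_s=\{U\in\cS(Z_0):\ \nabla U(x_s)\in\R e\}.
\]
By Lemma \ref{equil}(ii), any sequence of elements of $\cA_{s_j}$ with $s_j\to0$ has a limit point in $\cA$. So we can fix $s$ such that each element of $\cA_s$ is at distance less than $1/(2l)$ from an element of $\cA$.

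Now let $Z=Z_0\cup\overline B_r(x_s)$, with $r$ so small that $\overline B_r(x_s)\subset D\setminus(\Sigma\cup\supp u)$. By Lemmas \ref{equil}(iii) and \ref{align}, after decreasing $r$, each element of $\cS(Z)$ is at distance less than $1/(2l)$ from an element of $\cA_s$. By \eqref{prescribe}, $\vphi_0$ is a limit of data in $\cX\cap\cK(Z)$ with pure set $Z\cup\Sigma$. For these data, Lemma \ref{good} shows that the $\omega$-limit set of every weak solution meets $\cS(Z)$. So they belong to $\mathcal G_l$, and $\mathcal G_l$ is dense.

If $\vphi_0\in\bigcap_l\mathcal G_l$, then \eqref{visit} and the compactness of $\cA$ give $\omega(\vphi)\cap\cA\ne\emptyset$ for every weak solution.

\emph{Step 4: conclusion.} Choose a countable dense family of admissible pairs $(x_0,e)$. Let $\mathcal R$ be the intersection of $\mathcal R_0$, the residual set of Step 2, and the residual sets of Step 3 for these pairs. It is residual, hence dense by Baire's theorem. Property (b) extends to all admissible pairs, because $\omega(\vphi)\cap\cS(Z_0)$ is compact in $C^1_{\rm loc}(D)$.
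\qed

\subsubsection{Proof of Theorem \ref{ball}}\label{p:ball}
We first show that $E_*>E_{\min}$, by classical symmetry arguments (cf. \cite{BWW,Lo}). A minimizer $U$ of $E$ on $\cH_k$ satisfies \eqref{VI} for all $V\in\cH_k$, by the convexity of $F$. Since $k$ is interior to the range of the mean on $\cK(\emptyset)$, the multiplier rule for convex problems gives $\mu$ such that \eqref{VI} holds on all of $\cK(\emptyset)$. Thus every minimizer belongs to $\cS(\emptyset)$. It is strictly separated from $\pm1$, and therefore smooth in $\Ob$.

Suppose that a minimizer $U$ satisfies $\nabla U(0)=0$. Let $\sigma$ be the reflection in a hyperplane through $0$, and let $\Omega^\pm$ be the two half balls. Define
\[
\widetilde U=\max(U,U\circ\sigma)\text{ in }\Omega^+,\qquad\widetilde U=\min(U,U\circ\sigma)\text{ in }\Omega^-.
\]
This function has the same mean and energy as $U$, so it is also a minimizer. Hence $w=\widetilde U-\widetilde U\circ\sigma$ solves an equation $-\gamma\Delta w+cw=0$ with bounded $c$. In $\Omega^+$ we have $w=|U-U\circ\sigma|\ge0$ and $w(y)=o(|y|)$ as $y\to0$. The strong maximum principle and Hopf's lemma force $w=0$. Since the hyperplane is arbitrary, $U$ is radial.

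Write $U(y)=h(|y|)$, and let $R$ be the radius of $\Omega$. Then $h'(R)=0$. The function $\psi=\partial_1U$ has zero mean, vanishes on $\partial\Omega$, and solves $-\gamma\Delta\psi+f''(U)\psi=0$. Consequently,
\[
Q(\psi,v):=\gamma(\nabla\psi,\nabla v)+(f''(U)\psi,v)=\gamma\int_{\partial\Omega}v\,\partial_\bn\psi\,\mathrm dS\qquad\text{for all }v\in H^1(\Omega),
\]
and $Q(\psi,\psi)=0$. By minimality, the form $Q$ is nonnegative on functions of zero mean. So $Q(\psi,v)=0$ for all such $v$, whence $\partial_\bn\psi=0$ and $h''(R)=0$. The radial equation gives $f'(h(R))=\mu$, and uniqueness for this ordinary differential equation shows that $h$ is constant. Thus $U=k$, contrary to the hypothesis.

We have proved that $E_*>E_{\min}$. Apply Theorem \ref{select} with $\Sigma=\{0\}$. Since $E$ is continuous in $H^1(\Omega)$, the set $\mathcal R\cap\{E<E_*\}$ is dense in the nonempty set $\cH_k\cap\{E<E_*\}$. For $\vphi_0\in\mathcal R\cap\{E<E_*\}$, part (b) gives $U_e\in\omega(\vphi)\cap\cS(\emptyset)$ with $\nabla U_e(0)\in\R e$. By \eqref{omega} we have $E(U_e)<E_*$, so $\nabla U_e(0)\ne0$. In particular, different lines $\R e$ give different equilibria.
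\qed

\subsubsection{Proof of Theorem \ref{any}}\label{p:any}
After a translation, $\Omega$ contains the closure of a shell $D=\{R_1<|x|<R_2\}$. Let $Z_0=\Ob\setminus D$.

\emph{Step 1: symmetry breaking.} Let $\pm\beta$, with $0<\beta<1$, be the two minimum points of $f$, and set $W=f-f(\beta)\ge0$. Since $f''(\beta)>0$, we have $W(s)\ge c(s+\beta)^2$ on $[-1,0]$. On $\cK(Z_0)$ the energy $E$ differs by a constant from
\[
\cE(V)=\int_D\Big(\frac\gamma2|\nabla V|^2+W(V)\Big)\dx .
\]
Let $V_0$ minimize $\cE$ among all $V\in\cK(Z_0)$ with $V\le-\beta$. Comparison with a boundary layer of width $\sqrt\gamma$ gives $\cE(V_0)\le C\sqrt\gamma$. Hence $V_0\to-\beta$ in $L^2(D)$ as $\gamma\to0$.

Fix a ball $B_{2\varrho}(y)\Subset D$ and assume $\sqrt\gamma<\varrho$. Let $Q$ equal $\beta$ in $B_\varrho(y)$, equal $-1$ outside $B_{\varrho+\sqrt\gamma}(y)$, and be affine in $|x-y|$ in between. For small $\gamma$, the function $V_1=\max(V_0,Q)$ satisfies
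\begin{equation}\label{V1}
\cE(V_1)\le\cE(V_0)+C_1\varrho^{d-1}\sqrt\gamma,\qquad\int_D(V_1+\beta)\dx\ge\beta|B_\varrho|,
\end{equation}
with $C_1$ independent of $\varrho$ and $\gamma$. We take $k=\overline{V_1}$, which satisfies \ref{A4}.

Let $V\in\cH_k\cap\cK(Z_0)$ be radial in $D$, and put $\widehat V=\max(V,-\beta)$. Since $W(-\beta)=0$,
\[
\cE(V)=\cE(\min(V,-\beta))+\cE(\widehat V)\ge\cE(V_0)+\cE(\widehat V).
\]
Also $\int_D(\widehat V+\beta)\dx\ge\beta|B_\varrho|$ by \eqref{V1}. If $V\le0$, the Cauchy--Schwarz inequality gives $\cE(\widehat V)\ge c_1\varrho^{2d}$. Otherwise the radial profile of $\widehat V$ takes all values in $[-\beta,0]$, and
\[
\cE(\widehat V)\ge\int_D\sqrt{2\gamma W(\widehat V)}\,|\nabla\widehat V|\dx\ge c_2\sqrt\gamma .
\]
Here $c_1,c_2>0$ do not depend on $\varrho$ or $\gamma$. Choose $\varrho$ with $C_1\varrho^{d-1}<c_2$, and then $\gamma_0$ small. For $\gamma<\gamma_0$ there is then $L>E(V_1)$ such that every radial $V\in\cH_k\cap\cK(Z_0)$ has $E(V)>L$.

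\emph{Step 2: choice of $\Sigma$.} The set $\cS_L=\{U\in\cS(Z_0):E(U)\le L\}$ is compact in $C^1_{\rm loc}(D)$ and contains no radial function. So for each $U\in\cS_L$ there is $x\in D$ with $\nabla U(x)\notin\R x$, and this condition is open in $U$. By compactness there is a nonempty finite set $\Sigma\subset D$ such that
\begin{equation}\label{Sigma}
\text{no $U\in\cS_L$ satisfies $\nabla U(x)\in\R x$ for all $x\in\Sigma$.}
\end{equation}
Apply Theorem \ref{select} with this $\Sigma$. By density, there is $\vphi_0\in\mathcal R$ with $E(\vphi_0)<L$. Suppose that a weak solution with this datum had $\omega(\vphi)=\{U\}$. By part (b) and \eqref{omega}, we would have $U\in\cS_L$ and $\nabla U(x)\in\R x$ for all $x\in\Sigma$. This contradicts \eqref{Sigma}.
\qed

\section{Conclusions and future developments}\label{concl}

For a non-degenerate mobility, the analyticity of the potential and the energy inequality suffice for stabilization. For $m(s)=(1-s^2)^n$ with $n\ge4$ they do not. The behavior of the datum near a single point, where it carries arbitrarily little energy, can keep the whole pattern in motion forever.

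The threshold $n=4$ comes only from Lemma \ref{frozen}. For the thin-film equation, the conjectured critical exponent for the motion of contact lines is $n=3$ (see \cite{BBD}, and \cite{Pin} for recent progress). We therefore expect non-convergence for $3\le n<4$ as well, but we have not proved it. Our argument says nothing about $n<3$, and it does not decide convergence for data of finite entropy. It would also be of interest to know whether, in Theorem \ref{ball}, every element of $\omega(\vphi)$ is an equilibrium, and whether the solution converges up to rotations.

\appendix
\section{Some technical lemmas}

\subsection{A weighted gradient estimate}
The following is a local form of an inequality of Lions and Villani \cite{LV}. The quotient is defined to be $0$ where $|v|=1$.

\begin{lemma}\label{LV}
Let $Z\subset\Ob$ be closed, $\zeta\in\mathcal C(Z)$, and $v\in\mathcal W(Z)$ with $|v|\le1$. Then
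\[
\Big\|\frac{\zeta^2|\nabla v|^2}{1-v^2}\Big\|\le C_\zeta\big(\|\zeta^2D^2v\|+\|\nabla v\|\big).
\]
\end{lemma}

\begin{proof}
Let $w=1\pm v+\eps$ and $I=\|\zeta^2|\nabla w|^2/w\|<\infty$. Integrating by parts and using the Neumann condition, we find
\[
I^2=\int_\Omega\frac{\Div(\zeta^4|\nabla w|^2\nabla w)}{w}\dx\le C_\zeta\,I\,\big(\|\zeta^2D^2v\|+\|\nabla v\|\big).
\]
Divide by $I$, let $\eps\to0$, and add the estimates for the two signs.
\end{proof}

\subsection{A family of cutoff functions}

\begin{lemma}\label{cut}
Let $Z$ be regular and $\Sigma\subset\Omega$ finite. There are $\xi_j\in C^\infty(\Ob)$ with $0\le\xi_j\le1$, vanishing near $Z\cup\Sigma$, such that $\xi_j\to1$ a.e. in $\Omega\setminus Z$, and $\xi_jw\to w$ in $H^1(\Omega)$ for each $w\in H^1(\Omega)\cap L^\infty(\Omega)$ which vanishes a.e. on $Z$.
\end{lemma}

\begin{proof}
With $\chi$ as in \eqref{chi} and $j$ large, take
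\[
\xi_j(x)=\chi\big(j\dist(x,Z)\big)\prod_{y\in\Sigma}\chi\big(3+j^{-1}\ln|x-y|\big).
\]
The gradient of the first factor is bounded by $C/\dist(x,Z)$ and vanishes unless $0<\dist(x,Z)<2/j$. Its product with $w$ tends to $0$ in $L^2(\Omega)$ by Hardy's inequality. Since $d\ge2$, the gradients of the other factors have $L^2$ norm at most $Cj^{-1/2}$.
\end{proof}

\subsection{Hopf's lemma with a singular coefficient}

\begin{lemma}\label{hopf}
Let $B=B_\varrho(z)$ and $K>0$. Suppose that $w\in C^2(B)\cap C^1(\overline B)$ is positive in $B$ and satisfies
\[
Lw:=-\Delta w+\frac{K}{\varrho-|x-z|}\,w\ge0\quad\text{in }B.
\]
If $w(y)=0$ at some $y\in\partial B$, then the inner normal derivative of $w$ at $y$ is positive.
\end{lemma}

\begin{proof}
The usual barrier works. Let $r=|x-z|$ and $v=e^{-\alpha r^2}-e^{-\alpha\varrho^2}$. Then $0\le v\le2\alpha\varrho(\varrho-r)e^{-\alpha r^2}$ in $B$. For $\varrho/2<r<\varrho$ and $\alpha$ large,
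\[
Lv\le(-\alpha^2\varrho^2+2d\alpha+2K\varrho\alpha)e^{-\alpha r^2}\le0 .
\]
Choose $\eps>0$ with $w\ge\eps v$ on $\{r=\varrho/2\}$. Since $L(w-\eps v)\ge0$, the function $w-\eps v$ has no negative interior minimum in the annulus. So $w\ge\eps v$ there, and the assertion follows.
\end{proof}

\end{document}
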